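\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\reg}{\mathcal{O}_{\mathrm{alg}}}
\newcommand{\hol}{\mathcal{O}_{\mathrm{hol}}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\aut}{\mathrm{Aut}_{\mathrm{hol}}}
\newcommand{\autalg}{\mathrm{Aut}_{\mathrm{alg}}}

\title{The density property for all smooth Gizatullin surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every smooth Gizatullin surface has the density property. It has the algebraic density property if and only if its complete algebraic vector fields have no common zero, which confirms a conjecture of Andrist. We also construct a smooth Gizatullin surface on which such a common zero exists.
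\end{abstract}

\maketitle

\section{Introduction}

This article settles the question of the density property for smooth Gizatullin surfaces and characterizes those with the algebraic density property. Both notions are due to Varolin. Throughout, \emph{complete} vector fields are $\CC$-complete.

\begin{definition}[\cite{V1}]
A complex manifold $X$ has the \emph{density property} if the Lie algebra $\Lie_{\mathrm{hol}}(X)$ generated by its complete holomorphic vector fields is dense in the space $\VF_{\mathrm{hol}}(X)$ of all holomorphic vector fields. A smooth affine variety $X$ has the \emph{algebraic density property} if the Lie algebra $\Lie_\alg(X)$ generated by its complete algebraic vector fields equals the space $\VF_\alg(X)$ of all algebraic vector fields.
\end{definition}

A \emph{zigzag} is a linear chain of smooth rational curves with normal crossings. Its \emph{type} is the sequence of their self-intersection numbers, also called weights.

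\begin{definition}
A \emph{Gizatullin surface} is a normal complex affine surface that can be completed by a \emph{standard zigzag}, i.e.\ one of type $[[0,0,w_2,\dots,w_n]]$ with $n\geq1$ and all $w_s\le-2$.
\end{definition}

On such a surface $\autalg(X)$ has an orbit with finite complement \cite{Gi,Du}. The only other normal affine surface that can be completed by a zigzag is $\CC\times\CC^*$, which has the density property by \cite{V1}.

The density property was known for $\CC^2$ (Anders\'en and Lempert \cite{AL}), for Danielewski surfaces (Kaliman and Kutzschebauch \cite{KK2}), for Danilov--Gizatullin surfaces (Donzelli \cite{Do}), and for a family of type $[[0,0,w_2,w_3]]$ (Andrist, Kutzschebauch and Poloni \cite{AKP}). The most general result is that of Andrist \cite{A}, see also the survey \cite{FK}. It covers the smooth Gizatullin surfaces with a $\CC$-fibration whose degenerate fibre is reduced. We remove this hypothesis.

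\begin{theorem}\label{thmdp}
Every smooth Gizatullin surface has the density property.
\end{theorem}

Part of the task is to show that $\aut(X)$ acts transitively. Kovalenko \cite{Ko} found smooth Gizatullin surfaces on which $\autalg(X)$ does not. For his examples, Kaliman, Kutzschebauch and Leuenberger \cite{KKL} obtained transitivity from flows of complete algebraic vector fields. The failure of such flows to be transitive turns out to be the only obstruction to the algebraic density property.

\begin{theorem}\label{thmadp}
Let $X$ be a Gizatullin surface, possibly singular, and let $A$ be the set of common zeros of its complete algebraic vector fields. Then $A$ is finite, and its ideal $\mathcal I_A$ satisfies
\[
\mathcal I_A^\ell\cdot\VF_\alg(X)\subseteq\Lie_\alg(X)\quad\text{for some }\ell\geq0.
\]
In particular, a smooth $X$ has the algebraic density property if and only if $A=\emptyset$.
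\end{theorem}

Thus every Gizatullin surface has the algebraic density property relative to a finite set, in the sense of \cite{KLL}. The first part of the next corollary is conjectured in \cite{A}, and the second answers a question asked there.

\begin{cor}\label{corconj}
A smooth Gizatullin surface $X$ has the algebraic density property in each of the following cases:
\begin{enumerate}
\item $\autalg(X)$ acts transitively on $X$;
\item $X$ has a $\CC$-fibration over $\CC$ whose degenerate fibre is reduced.
\end{enumerate}
\end{cor}

The algebraic analogue of Theorem \ref{thmdp}, however, is false.

\begin{theorem}\label{thmexample}
There is a smooth Gizatullin surface with a point at which all complete algebraic vector fields vanish. This surface has the density property, but not the algebraic density property.
\end{theorem}

The algebraic part of our method works in every dimension. Recall that a smooth affine variety is \emph{flexible} if its locally nilpotent derivations (LNDs) span every tangent space \cite{AFKKZ}.

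\begin{theorem}\label{thmflex}
Let $X$ be a smooth irreducible flexible affine variety. If the kernels of finitely many non-zero LNDs generate a subalgebra of $\reg(X)$ that contains a non-zero ideal, then $X$ has the algebraic density property. The hypothesis on the kernels holds whenever $X$ admits a non-trivial algebraic $\mathrm{SL}_2(\CC)$-action.
\end{theorem}

The criteria by compatible pairs \cite{KK1} and compatible tuples (see \cite{ADFHK}) require in addition a function that is killed by one vector field and has degree one for another. No such function is needed here.

Section \ref{seccompl} fixes the terminology for completions. In Section \ref{seccharts} we describe a chain of charts with complete vector fields on them, and we use these to prove transitivity in Section \ref{sectrans}. Section \ref{secsubmod} produces a submodule of $\Lie_\alg(X)$. Theorems \ref{thmdp}, \ref{thmadp} and \ref{thmflex} follow in Section \ref{secdens}. The example is constructed in Section \ref{secexample}, and Section \ref{secgeom} lists some consequences.

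\section{Completions and feathers}\label{seccompl}

In Sections \ref{seccompl}--\ref{sectrans}, $X\not\cong\CC^2$ is a smooth Gizatullin surface. By a \emph{completion} we mean a smooth projective surface $\bar X\supset X$ whose boundary $D=C_0+\dots+C_n$ is a zigzag of type $[[0,0,w_2,\dots,w_n]]$ with $n\ge2$ and all $w_s\leq-1$. It is \emph{standard} if all $w_s\le-2$. Such a zigzag supports a divisor that meets each of its components positively. Hence its complement in any smooth projective surface is affine as soon as it contains no complete curve.

Suppose that a boundary zigzag $\dots,B',E_1,E_2,B,\dots$ of $X$ contains adjacent curves with $E_1^2=E_2^2=0$. The pencils $|E_1|$ and $|E_2|$ give functions $u$ and $v$ with polar divisors $E_1$ and $E_2$. Then $(u,v)$ is a birational morphism onto $\PP^1\times\PP^1$, and it contracts exactly the curves disjoint from $E_1\cup E_2$. We normalize it so that $B$ maps onto $\{u=0\}$ and $B'$ onto $\{v=0\}$, whenever these curves exist. As $X$ contains no complete curve, all exceptional curves lie over the images of $B$ and $B'$.

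For $(E_1,E_2)=(C_0,C_1)$ we write $(x,y)$ instead of $(u,v)$. The surface $\bar X$ is thus obtained by blowing up a \emph{cluster}, i.e.\ a finite set of possibly infinitely near points, over the line $\{x=0\}$. For large $k$ the field $x^k\partial_y$ is an LND of $X$ without zeros on $\{x\neq0\}$.

The fibre $x^{-1}(0)\subset\bar X$ is a tree. It consists of $C_2,\dots,C_n$ and of further curves called \emph{feathers}. Each feather meets $D$, so the feathers are pairwise disjoint leaves of this tree. We call a feather $F$ \emph{simple} if $F^2=-1$.

Put $C_s^\circ=C_s\setminus C_{s-1}\cong\CC$. The \emph{branches} of $C_s$ are those connected components of the union of the other curves of $x^{-1}(0)$ that meet $C_s^\circ$. A branch is \emph{contractible} if it can be blown down to a smooth point. A branch either contains $C_{s+1}$ or is a single feather.

\begin{lemma}\label{lemmother}
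Every feather $F$ is the first exceptional curve of a contractible branch of some $C_\mu$. After $F$ has been created, only its intersection point with the rest of the fibre is ever blown up on it.
\end{lemma}
\begin{proof}
Blowing up a point of $F$ other than a node of the fibre would give $F$ a second neighbour. This proves the last claim and shows that no feather is created at such a point of another feather. A curve created at a node has at least two neighbours. So $F$ is created at a point that lies on one component only, and this component is some $C_\mu$. The curves over that point form the required branch.
\end{proof}

Following \cite{FKZ2}, $C_\mu$ is called the \emph{mother} of $F$. We shall also use the following elementary fact.

\begin{remark}\label{remjets}
A germ of a biholomorphism that is the identity modulo $\mathfrak m^{N+1}$ lifts to the blowup. The lift is the identity modulo $\mathfrak m^{N}$ at each point of the exceptional curve. Such a germ therefore fixes every cluster of at most $N$ points.
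\end{remark}

\section{Large affine charts}\label{seccharts}

Let $\dots,E_1,E_2,B,\dots$ be as above, with $B^2=w<0$. Blow up $E_1\cap E_2$ and contract $E_2$, and do this $-w$ times in all. The weights $0,0,w$ become $w,0,0$. Starting from $\bar X_2=\bar X$ we obtain surfaces $\bar X_s$, $2\le s\le n+1$, with boundaries of type
\[
[[w_2,\dots,w_{s-1},0,0,w_s,\dots,w_n]],
\]
in which $E_2=C_{s-1}$ and $B=C_s$. The surfaces $\bar X$ and $\bar X_s$ agree along $X\cup C_s^\circ\cup C_{s+1}\cup\dots\cup C_n$. The surface $\bar X_{n+1}$, with its boundary read from right to left, is the \emph{reversed} completion.

This procedure and the matching of feathers in Lemma \ref{lemcharts}(3) come from Flenner, Kaliman and Zaidenberg \cite{FKZ1,FKZ2}. The resulting charts play the role of the chain of charts in \cite{A}.

Let $\pi_s=(u_s,v_s)\colon\bar X_s\to\PP^1\times\PP^1$ be the morphism of Section \ref{seccompl}, so that $\pi_2=(x,y)$. It identifies an open subset of $X$ with $\CC^*\times\CC^*$. The function $v_s$ is a coordinate on $C_s^\circ$, and we speak of the \emph{branch at $c$} if it meets $C_s$ at $v_s=c$. For $s<n$ let $\beta_s$ be the value of $v_s$ at $C_s\cap C_{s+1}$.

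\begin{lemma}\label{lemcharts}
Let $2\le s\le n$.
\begin{enumerate}
\item For $c\ne0$, the branch of $C_s$ at $c$ is the exceptional set of $\pi_s$ over $(0,c)$. In particular, it is empty or contractible.
\item Let $k_c$ be the number of centres of $\pi_s$ over $(0,c)$ that lie on the strict transform of $\{u_s=0\}$. Put $P_s(T)=\prod_c(T-c)^{k_c}$. Then $\deg P_s=-w_s$, and for $s<n$ we have, up to constant factors,
\begin{equation}\label{eqmutation}
u_{s+1}=v_s-\beta_s,\qquad v_{s+1}=P_s(v_s)/u_s .
\end{equation}
\item Suppose that the first exceptional curve of the branch at $c\neq0$ is a feather $F$. Then the strict transform of $\{v_s=c\}$ is a simple feather of the reversed completion. It is attached to the boundary component of index $n+2-s$, and it meets $F$ at the point where $(v_s-c)/u_s=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The branch lies in the region where $\bar X$ and $\bar X_s$ agree, and it misses $E_1\cup E_2$. So $\pi_s$ contracts it to $(0,c)$. Conversely, the exceptional set over $(0,c)$ is connected and meets $C_s$. It misses $E_1$, $E_2$ and all boundary curves to their left. It is therefore disjoint from $C_0$ in $\bar X$ and lies in $x^{-1}(0)$.

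(2) The line $\{u_s=0\}$ has self-intersection $0$, so $\sum k_c=-w_s$. The pencils defining $v_s$ and $u_{s+1}$ coincide, which gives the first formula.

Put $g=P_s(v_s)/u_s$. The $k_c$ blowups over $(0,c)$ make the ideal $(u_s,(v_s-c)^{k_c})$ principal. Hence $g$ has polar divisor $C_s-w_sE_2$ on $\bar X_s$, and its only point of indeterminacy is $E_1\cap E_2$. This point is resolved by the $-w_s$ blowups leading to $\bar X_{s+1}$. There $g$ has polar divisor $C_s$ and vanishes on the former $E_1$. So $g$ is a multiple of $v_{s+1}$.

(3) By Lemma \ref{lemmother}, the line $\{v_s=c\}$ is blown up exactly once. It becomes a $(-1)$-curve that meets the boundary of $\bar X_s$ only at a point of $E_1$, and this point is not a node. The later moves do not affect this point, and they turn $E_1$ into the stated component.
\end{proof}

Fix $s$ and write $(u,v)=(u_s,v_s)$. Contract all branches of $C_s$ at points $c\ne0$. The resulting surface contains the open set
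\[
W_s=(\CC_u\times\CC^*_v)\cup\{p\in X: v(p)=0\}.
\]
We recover $X$ from $W_s$ by blowing up clusters over the \emph{axis} $\{0\}\times\CC^*$ and removing the axis and the other boundary curves. For a polynomial $H$ put
\[
\theta_H=(vH_v)\,u\partial_u-(uH_u)\,v\partial_v .
\]

\begin{lemma}\label{lemfields}
There is $b\ge1$ such that the following holds for all $H\in uv^b\,\CC[u,v]$.
\begin{enumerate}
\item The field $\theta_H$ is regular on $W_s$ and vanishes on the axis. It is complete if $H$ is a monomial.
\item On the exceptional curve of the blowup of $(0,c)$, $c\ne0$, with the coordinate $\sigma=(v-c)/u$, it induces the field $-cH_u(0,c)\,\partial_\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $b$ so that $v^{b-1}u\partial_u$ and $v^{b}\partial_v$ are regular on $W_s$. Then $\theta_H$ is regular and vanishes on $\{v=0\}$. For $H=u^iv^j$ its flow on $\CC\times\CC^*$ is $(ue^{j\tau H},ve^{-i\tau H})$, so it is complete. Near $(0,c)$ we have
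\begin{equation}\label{eqlocal}
\theta_H=u\,(\phi\,\partial_v+\psi\,u\partial_u),\qquad\phi(0,c)=-cH_u(0,c),
\end{equation}
with $\phi,\psi$ regular. This gives the remaining claims.
\end{proof}

The flows of these fields need not preserve the clusters, but they can be used to pass to another algebraic model of the complex manifold $X$.

\begin{remark}[Transport of a cluster]\label{remtransport}
Let $\bar X\to\bar Y$ contract some branches of $C_s$, and let $K$ be the corresponding cluster. Let $U\subset\bar Y$ be an open set that is the union of the image of $X$ and of an open part of $C_s^\circ$ over which $K$ lies. Let $\Phi$ be a holomorphic automorphism of $U$ that preserves $C_s\cap U$.

Blow up $\Phi(K)$ instead of $K$. This gives a projective surface $\bar X'$ with a zigzag $D'$ of the same type as $D$, and $\Phi$ lifts to a biholomorphism $X\to X'=\bar X'\setminus D'$. Hence $X'$ contains no complete curve and is again a Gizatullin surface. Feathers correspond to feathers of the same weight. By \eqref{eqmutation}, the maps $\pi_j$ with $j\leq s$ are the same rational maps on $\bar Y$ for both surfaces.
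\end{remark}

\section{Holomorphic transitivity}\label{sectrans}

All completions in this section are standard.

\begin{lemma}\label{lemlast}
Let $F$ be a feather that meets $C_n$. Suppose that it is created on its mother $C_\mu$ at a point $c\neq0$. Then, for $H=u_\mu v_\mu^b$, the field $\theta_H$ is complete on $X$ and acts on $F\cap X\cong\CC$ by non-trivial translations.
\end{lemma}
\begin{proof}
In view of Lemma \ref{lemfields}, it suffices to show that $\theta_H$ vanishes at each successive centre over the axis, for then its flow lifts to $X$. Every branch at a point $c'\neq0,c$ is a simple feather, so there is nothing to check for it. The same holds for the branch at $c$ if $\mu=n$.

Let $\mu<n$. The branch at $c$ contains the path $C_{\mu+1},\dots,C_n,F$, and its other curves are disjoint feathers. It is therefore obtained in three stages:
\begin{itemize}
\item the point $(0,c)$ is blown up, which creates $F$;
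\item nodes of the path from $C_\mu$ to $F$ are blown up, which creates $C_{\mu+1},\dots,C_n$;
\item some further points of $C_{\mu+1},\dots,C_n$ are blown up once each.
\end{itemize}
After the first blowup, use the coordinates $e=v-c$ and $a=u/e$ at the node $C_\mu\cap F$. By \eqref{eqlocal},
\[
\theta_H=a\bigl(\phi\,e\partial_e+(e\psi-\phi)\,a\partial_a\bigr).
\]
The field in brackets is tangent to both curves, so it lifts through all blowups of nodes. The factor $a$ vanishes on all curves that these create. Thus $\theta_H$ vanishes identically on $C_{\mu+1},\dots,C_n$, and hence at the remaining centres.
\end{proof}

Call a completion \emph{generic} if no $C_s$ has a non-empty contractible branch at $0$.

\begin{lemma}\label{lemgeneric}
There is a biholomorphism from $X$ onto a Gizatullin surface with a generic completion, and it maps simple feathers to simple feathers.
\end{lemma}
\begin{proof}
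After adding a constant to $y$, the curve $C_2$ has no branch at $0$. Let $s\geq3$ be the least index for which $C_s$ has a non-empty contractible branch at $0$. By Lemma \ref{lemcharts}(1), all branches of $C_s$ are contractible. Contract them to obtain $\bar Y$, and put $Y=\bar Y\setminus(C_0\cup\dots\cup C_{s-1})$.

Then $\bar Y$ is a standard completion of the smooth Gizatullin surface $Y$, and $C_s$ is a feather that meets the last boundary curve. This feather is created at a point $c$ of some $C_\mu$ with $\mu<s$. The branch of $C_\mu$ at $c$ is contractible in $\bar Y$, hence also in $\bar X$. So $c\neq0$ by the minimality of $s$.

By Lemma \ref{lemlast}, some holomorphic automorphism of $Y$ translates $C_s^\circ$ so that none of the finitely many blown-up points lands at $v_s=0$. Transport the cluster by this automorphism as in Remark \ref{remtransport}. In the new completion $C_s$ has no branch at $0$. For $j<s$, the positions and the weighted graphs of the branches of $C_j$ are unchanged. After finitely many such steps the completion is generic.
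\end{proof}

\begin{lemma}\label{lemjet}
Let $F$ be a simple feather that meets $C_s$ at $c\ne0$. Then every translation of $F\cap X\cong\CC$ is induced by a holomorphic automorphism of $X$.
\end{lemma}
\begin{proof}
Let $c_1,\dots,c_m$ be the other non-zero points at which $C_s$ has a branch. Let $N\geq1$ bound the number of curves in these branches. Let $\Gamma\subset\aut(W_s)$ be generated by the flows of $\theta_H$ for all monomials $H\in uv^b\,\CC[u,v]$. This group fixes the axis pointwise.

Taking $N$-jets at $(0,c),(0,c_1),\dots,(0,c_m)$ maps $\Gamma$ into a finite-dimensional Lie group. The image is generated by one-parameter subgroups, so it is a connected immersed Lie subgroup. Its Lie algebra contains the jets of $\theta_H$ for all monomials $H$ as above, and by linearity for all $H\in uv^b\,\CC[u,v]$. Choose
\[
H=\tau\,uv^b\prod_{i=1}^m(v-c_i)^N,\qquad\tau\in\CC .
\]
Then some $\Phi\in\Gamma$ has the same $N$-jets at our points as the local time-one map of $\theta_H$.

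The field $\theta_H$ vanishes to order $N+1$ at each $(0,c_i)$. By Remark \ref{remjets}, $\Phi$ fixes the clusters at these points, and so it lifts to an automorphism of $X$. By Lemma \ref{lemfields}(2), the lift translates $F\cap X$ by $-\tau c^{b+1}\prod_i(c-c_i)^N$.
\end{proof}

\begin{proposition}\label{proptrans}
The group $\aut(X)$ acts transitively on $X$.
\end{proposition}
\begin{proof}
One orbit of $\autalg(X)$ has finite complement. It is therefore enough to show that every $p\in X$ has an infinite $\aut(X)$-orbit. For this purpose we may replace $X$ by any biholomorphic surface. If $x(p)\neq0$, the flow of $x^k\partial_y$ moves $p$. So we may assume that $p$ lies on a feather.

Suppose first that $p$ lies on a simple feather. By Lemma \ref{lemgeneric} we may assume that the completion is generic, and then Lemma \ref{lemjet} applies.

Now let $p$ lie on an arbitrary feather $F$. Again we may assume that the completion is generic. Then $F$ is created on its mother $C_\mu$ at a point $c\ne0$. By Lemma \ref{lemfields}(2), the flow of $\theta_H$ on $W_\mu$, for $H=u_\mu v_\mu^b$, translates the coordinate $\sigma$ on $F$. Transporting the clusters by a suitable element of this flow, we achieve $\sigma(p)=0$. By Lemma \ref{lemcharts}(3), $p$ now lies on a simple feather of the reversed completion, and we are in the first case.
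\end{proof}

For a reduced fibre, algebraic flows suffice.

\begin{proposition}\label{propreduced}
If the fibre of $x\colon X\to\CC$ over $0$ is reduced, then the complete algebraic vector fields on $X$ have no common zero.
\end{proposition}
\begin{proof}
Since $w_s\le-2$, a point of each $C_s$ has been blown up. A last exceptional curve over that point has weight $-1$ and is thus a feather. Its multiplicity in the fibre is at least that of $C_s$. So all multiplicities equal $1$, and no node has been blown up. Hence all feathers are simple and all branches are contractible. Moreover, there is a polynomial $Q$ such that $(y-Q(x))/x^{s-2}$ is a coordinate on $C_s^\circ$ for every $s$.

Let $F$ be a feather that meets $C_s$. Contract all branches of $C_s$ and remove $C_0,\dots,C_{s-1}$. On the resulting surface, $y\mapsto y+\tau x^{s-2}$ is an algebraic automorphism that translates $C_s^\circ$. Transport by it is an algebraic isomorphism. We may therefore assume that $F$ is not the branch at $0$ and, if $s<n$, that $\beta_s=0$.

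Now all branches of $C_s$ at non-zero points are simple feathers. By Lemma \ref{lemfields}, $\theta_H$ with $H=u_sv_s^b$ lifts to a complete algebraic vector field on $X$ without zeros on $F\cap X$. Outside the feathers, use $x^k\partial_y$.
\end{proof}

\section{Generating a submodule}\label{secsubmod}

In this section $X$ is an irreducible affine variety. Let $\delta\neq0$ be an LND. There is $h\in\reg(X)$ with $\delta(h)\ne0$ and $\delta^2(h)=0$. For $g\in\ker\delta$, the shear $g\delta$ and the overshear $gh\delta$ are complete, see \cite{KK1}.

The following identity is a second-order relative of the bracket formula of Kaliman and Kutzschebauch \cite{KK1}. Its advantage is that it imposes no condition on the field $V$.

\begin{lemma}\label{lemidentity}
Let $f\in\ker\delta$. For every function $h$ and every vector field $V$,
\begin{equation}\label{eqidentity}
[f\delta,[h\delta,V]]-[\delta,[fh\delta,V]]=\delta(h)\,V(f)\,\delta .
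\end{equation}
\end{lemma}
\begin{proof}
We use $[f\xi,V]=f[\xi,V]-V(f)\xi$ and $[h\delta,V](f)=h\,\delta(V(f))$. These give
\begin{align*}
[f\delta,[h\delta,V]]&=f[\delta,[h\delta,V]]-h\,\delta(V(f))\,\delta,\\
[\delta,[fh\delta,V]]&=f[\delta,[h\delta,V]]-h\,\delta(V(f))\,\delta-\delta(h)V(f)\,\delta.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{propmodule}
Assume that the LNDs of $X$ span the tangent space at a general point. Assume also that the kernels of finitely many non-zero LNDs generate a subalgebra that contains a non-zero ideal $\mathfrak c$ of $\reg(X)$. Then
\[
\mathcal J=\{\varphi\in\reg(X):\ \varphi\cdot\VF_\alg(X)\subseteq\Lie_\alg(X)\}
\]
is a non-zero ideal. Its zero set is invariant under the flow of every complete algebraic vector field.
\end{proposition}
\begin{proof}
Let $\delta\ne0$ be any LND. Choose LNDs $\delta_1,\dots,\delta_k=\delta$ with pairwise distinct kernels $K_j$ such that $\mathfrak c$ lies in the span of $K_1\cdots K_k$. The $K_j$ are algebraically closed in $\reg(X)$ and have the same transcendence degree. So for $j\geq2$ there is $f_j\in K_j$ with $\delta_{j-1}(f_j)\ne0$. Choose $h_j$ with $\delta_j(h_j)\ne0=\delta_j^2(h_j)$, and put
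\[
R_1=1,\qquad R_j=R_{j-1}\,\delta_j(h_j)\,\delta_{j-1}(f_j)\ne0 .
\]
We claim that $g_1\cdots g_jR_j\delta_j\in\Lie_\alg(X)$ for all $g_i\in K_i$. For $j=1$ this is a shear. For the induction step, apply \eqref{eqidentity} to $\delta_j$ with
\[
f=f_j,\qquad h=g_jh_j,\qquad V=g_1\cdots g_{j-1}R_{j-1}\delta_{j-1}.
\]
The left-hand side lies in $\Lie_\alg(X)$, and the right-hand side is $g_1\cdots g_jR_j\delta_j$. This proves the claim, and hence $\mathfrak c\,R_k\,\delta\subseteq\Lie_\alg(X)$.

Some non-zero function multiplies $\VF_\alg(X)$ into the module spanned by finitely many LNDs. Therefore $\mathcal J\neq0$, and $\mathcal J$ is clearly an ideal. Finally, let $\varphi\in\mathcal J$, $\xi\in\Lie_\alg(X)$ and $V\in\VF_\alg(X)$. Then
\[
\xi(\varphi)V=[\xi,\varphi V]-\varphi[\xi,V]\in\Lie_\alg(X).
\]
So $\xi(\mathcal J)\subseteq\mathcal J$, which gives the invariance.
\end{proof}

A Gizatullin surface carries two LNDs $\delta$ and $\delta^\vee$ with kernels $\CC[x]$ and $\CC[x^\vee]$, where $x$ and $x^\vee$ are algebraically independent \cite{Gi,Du}. In particular, its units are constant. The conductor argument in the next proof is used in the same way for $\mathrm{SL}_2$-varieties in \cite{ADFHK}.

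\begin{lemma}\label{lemfinite}
Let $X$ be a Gizatullin surface. Then $(x,x^\vee)\colon X\to\CC^2$ is finite, and $X$ satisfies the hypotheses of Proposition \ref{propmodule}. No curve in $X$ is invariant under both $\delta$ and $\delta^\vee$.
\end{lemma}
\begin{proof}
Take $h$ with $0\neq a=\delta(h)\in\CC[x]$. Then $\reg(X)[1/a]=\CC[x,1/a][h]$, and $x^\vee$ is a polynomial in $h$ of some degree $d\ge1$. Inverting its leading coefficient as well, we find a non-zero $q(x)$ such that $\reg(X)$ is integral over $\CC[x,x^\vee,1/q(x)]$. By symmetry it is also integral over $\CC[x,x^\vee,1/q^\vee(x^\vee)]$ for some non-zero $q^\vee$. The minimal polynomial over $\CC(x,x^\vee)$ of any regular function thus has its coefficients in both rings, and so in $\CC[x,x^\vee]$. This proves finiteness.

The functions $\exp(j\delta)(x^\vee)$, $j=0,\dots,d$, lie in the kernels of conjugates of $\delta^\vee$. Their span contains $\delta^{d-1}(x^\vee)$, which has degree one in $h$. Together with $x$ they therefore generate a subalgebra over which $\reg(X)$ is finite and birational. Its conductor is a non-zero ideal of $\reg(X)$. Also, $\delta$ and $\delta^\vee$ are independent at a general point.

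A $\delta$-invariant irreducible curve is either the closure of an orbit or is contained in $\{a=0\}$. In both cases $x$ is constant on it. The same holds for $\delta^\vee$ and $x^\vee$, so the last claim follows from finiteness.
\end{proof}

\section{Density property}\label{secdens}

\begin{proof}[Proof of Theorem \ref{thmadp}]
The set $A$ is a proper closed subset that is invariant under $\delta$ and $\delta^\vee$. By Proposition \ref{propmodule}, so is the zero set $Z$ of $\mathcal J$. By Lemma \ref{lemfinite}, both sets are finite. A flow that preserves a finite set fixes it pointwise, so $Z\subseteq A$. The Nullstellensatz gives $\mathcal I_A^\ell\subseteq\mathcal J$ for some $\ell$.

If $A=\emptyset$, this is the algebraic density property. If $X$ is smooth and $A\ne\emptyset$, then every element of $\Lie_\alg(X)$ vanishes on $A$, while some algebraic vector field does not.
\end{proof}

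\begin{proof}[Proof of Corollary \ref{corconj}]
In case (1), the finite set $A$ is invariant under a transitive group and hence is empty. This includes $X=\CC^2$. In case (2), the fibration is the function $x$ of a standard completion (see \cite{Du}, or the proof of Lemma \ref{lemadapted}), and Proposition \ref{propreduced} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdp}]
We argue as in \cite{KK1,AKP}. If $A=\emptyset$, the surface has the algebraic density property and we are done. Otherwise let $V_1,\dots,V_m$ generate the module $\mathcal I_A^\ell\cdot\VF_\alg(X)$. They span the tangent space at every point outside $A$.

Let $\mathcal L$ be the closure of $\Lie_{\mathrm{hol}}(X)$. Regular functions are dense in $\hol(X)$, so $\hol(X)V_i\subseteq\mathcal L$. Since $\mathcal L$ is invariant under automorphisms, $\hol(X)\,\alpha_*V_i\subseteq\mathcal L$ for all $\alpha\in\aut(X)$.

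By Proposition \ref{proptrans}, for each $p\in A$ there is $\alpha$ with $\alpha^{-1}(p)\notin A$. Hence finitely many fields $\alpha_*V_i$ span every tangent space. By Cartan's Theorem B they generate $\VF_{\mathrm{hol}}(X)$ over $\hol(X)$. Thus $\mathcal L=\VF_{\mathrm{hol}}(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmflex}]
By Proposition \ref{propmodule}, the zero set of $\mathcal J$ is a proper subvariety to which all LNDs are tangent. By flexibility it is empty, so $1\in\mathcal J$.

If $\mathrm{SL}_2(\CC)$ acts non-trivially, then $\reg(X)$ is generated by a finite-dimensional submodule. This submodule is spanned by finitely many translates of highest weight vectors. Each of them lies in the kernel of a non-zero LND.
\end{proof}

\section{A common zero of the complete algebraic vector fields}\label{secexample}

We use three known results on a smooth Gizatullin surface $X$.
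\begin{enumerate}
\item[(R1)] Consider a simple normal crossing boundary of $X$ in which every $(-1)$-curve meets at least three other components. Then this boundary is a zigzag \cite{Gi,FKZ1}.
\item[(R2)] Any two standard completions of $X$ are joined by finitely many steps. Each step is a reversal or replaces $y$ by $y+xP(x)$ with $P\in\CC[x]$. See \cite{DG} and \cite[Theorem 3.0.2 and Section 2.2]{BD}, and \cite[Corollary 3.3]{Ko} for zigzags beginning with $0,0$.
\item[(R3)] For every complete algebraic vector field $\nu$ on $X$ there is a regular function $f$ with general fibre $\CC$ or $\CC^*$ such that the flow of $\nu$ maps fibres of $f$ to fibres of $f$ \cite[Section 1.2]{KKL}.
\end{enumerate}

\subsection{Construction}
Let $(\rho,h)$ be local coordinates at a point of the last boundary curve $\{\rho=0\}$, and let $m\geq2$. By an \emph{$m$-step} we mean the following. Blow up the point, which creates a feather. Then blow up the node of this feather $m-1$ times, and add the new curves to the boundary. On these curves $(\rho,h)$ has orders $(2,1),\dots,(m,m-1)$. Along the last one, away from its nodes, we have the coordinates
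\[
r=\rho/h,\quad t=h^m/\rho^{m-1},\qquad\text{so that}\quad\rho=tr^m,\quad h=tr^{m-1}.
\]
The feather has weight $-m$ and is attached at $t=0$.

For $b\in\CC$ we construct $\bar Y_b$ from $\PP^1\times\PP^1$ by $17$ blowups.
\begin{enumerate}
\item Make a $2$-step in the coordinates $(x,y)$. This gives $C_3$ with coordinates $(r_1,t_1)$.
\item On $C_3$, blow up $t_1=7/3$ to get a simple feather, and blow up $t_1=1$ to get $C_4$. With $\eta=t_1-1$, the functions
\[
z=\eta\,(1-\tfrac34\eta)/r_1,\qquad\rho=\eta/z
\]
are coordinates along $C_4^\circ$.
\item Make a $3$-step in the coordinates $(\rho,z-b)$. This gives $C_5$ and $C_6$, with coordinates $(r_2,t_2)$ along $C_6$.
\item Make a $10$-step in the coordinates $(r_2,t_2-1)$. This gives $C_7,\dots,C_{15}$, with coordinates $(r,t)$ along $C:=C_{15}$, and a feather $G$ of weight $-10$ attached to $C$.
\end{enumerate}
We get $(w_2,\dots,w_{14})=(-2,-3,-3,-2,-3,-2,\dots,-2)$ and $C^2=-1$. By Lemma \ref{lemcharts},
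\[
P_3=T(T-1)(T-\tfrac73),\qquad P_4=T(T-b)^2,\qquad P_6=T(T-1)^2,
\]
and $P_s=T^2$ for the other $s\le14$. Then \eqref{eqmutation} gives successively
\begin{gather*}
v_3=t_1,\qquad v_4=z,\qquad v_5=(z-b)^2/\rho,\qquad v_6=t_2,\\
v_{j+5}=(t_2-1)^j/r_2^{j-1}\quad(2\le j\le10).
\end{gather*}
In particular $\pi_{15}=(rt,t)$.

All $17$ exceptional curves of $\pi_{15}$ lie over $t=0$. The first one over the origin is $G$. The rest of the fibre $t=0$ is connected, because each of its curves belongs to, or meets, the boundary chain to the left of $E_1$. So over $t\neq\infty$ the surface $(\bar Y_b)_{15}$ is the blowup of $\PP^1_r\times\CC_t$ in a cluster $L_b$ of $17$ points at $(\infty,0)$. Exactly one of these points lies on the section $\{r=\infty\}$, since $\pi_{15}$ has no centre on $E_1$.

For $\lambda\in\CC^*$ put
\[
\iota_\lambda(r,t)=\bigl(\lambda(t-\tfrac12)/r,\ 1-t\bigr).
\]
This map exchanges neighbourhoods of $(0,1)$ and $(\infty,0)$ biholomorphically, and $\iota_\lambda^{-1}=\iota_{-\lambda}$.

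Let $\bar X(b,b',\lambda)$ be the blowup of $\bar Y_b$ in the point $(r,t)=(0,\frac12)$ and in the cluster $K=\iota_\lambda^{-1}(L_{b'})$. The first blowup creates a simple feather $F$. We add to the boundary those curves of $K$ that correspond to boundary curves of $L_{b'}$. Only one point of $K$ lies on $C$, so the boundary has the standard type
\begin{equation}\label{eqtype}
[[0,0,w_2,\dots,w_{14},-3,w_{14},\dots,w_2]].
\end{equation}
Every component of every fibre of $t$ meets the boundary. The complement is therefore a smooth Gizatullin surface. Let $p$ be the point where $F$ meets the strict transform of $\{t=\frac12\}$. It is a non-degenerate critical point of $t$.

From now on $X$ is the open part of $\bar X(0,0,1)$.

\begin{lemma}\label{lemrigid}
Every standard completion of $X$ is of the form $\bar X(b,b',\lambda)$, and the point $p\in X$ is the same for all of them.
\end{lemma}
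\begin{proof}
We check the two steps of (R2). The map $\iota_\lambda$ exchanges the two sections $r=0,\infty$ and the two components of the fibre $t=\frac12$. At $t=\infty$ it differs from an isomorphism only by the moves of Section \ref{seccharts}. So the reversal of $\bar X(b,b',\lambda)$ is $\bar X(b',b,-\lambda)$, with the same point $p$.

Now let $\tilde y=y+xP(x)$ and $c=P(0)$. We mark with a tilde the functions built from $(x,\tilde y)$. Put $\varepsilon=r_1P(x)=cr_1+O(r_1^3)$. Then $\tilde t_1=t_1(1+\varepsilon)^2$ and $\tilde r_1=r_1/(1+\varepsilon)$, so the centres on $C_3$ keep their coordinates. Along $C_4^\circ$ we have $\eta=r_1z+O(r_1^2)$, and hence
\begin{align*}
\tilde\eta-\eta&=2cr_1+(c^2+2cz)r_1^2+O(r_1^3),\\
\tilde\eta^2-\eta^2&=4c(z+c)r_1^2+O(r_1^3).
\end{align*}
It follows that
\begin{align*}
\tilde z&=(1+cr_1)\bigl(z+2c+(c^2+2cz-3c(z+c))r_1\bigr)+O(r_1^2)\\
&=z+2c+O(r_1^2).
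\end{align*}
The value $7/3$ was chosen to make the linear term cancel.

With $\tilde b=b+2c$ we obtain $\tilde z-\tilde b=z-b+O(\rho^2)$ and $\tilde\rho=\rho(1+O(\rho))$. Substituting $\rho=t_2r_2^3$ and $z-b=t_2r_2^2$ gives
\[
\tilde t_2=t_2+O(r_2^3),\qquad\tilde r_2=r_2(1+O(r_2^3)).
\]
Substituting $r_2=tr^{10}$ and $t_2-1=tr^9$ then gives, along $C$ away from $t=0,\infty$,
\[
\tilde t=t+O(r^{21}),\qquad\tilde r=r(1+O(r^{21})).
\]
By Remark \ref{remjets}, the $17$ points of $K$, the centre $(0,\frac12)$ and the point $p$ have the same description in both coordinate systems. The new completion is thus $\bar X(b+2c,b',\lambda)$.
\end{proof}

\subsection{Fibrations on $X$}

\begin{lemma}\label{lemadapted}
Let $f\colon X\to\CC$ have general fibre $\CC$ or $\CC^*$. Up to an affine change of $f$, one of the following holds.
\begin{enumerate}
\item $f=t$ for a standard completion.
\item $f=x$ for a standard completion.
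\item $f=v_s$ for a completion, not necessarily standard, in which some $C_k$ with $k>s$ is the curve $C$ of a standard completion, with the same three branches $G$, $F$ and $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $f$ is surjective, since the units of $X$ are constant. Extend it to a $\PP^1$-fibration on a surface with simple normal crossing boundary. This boundary is a tree. As long as possible, contract vertical boundary $(-1)$-curves that meet at most two other boundary curves.

Recall that a $(-1)$-curve in a fibre meets at most two other components of that fibre. If it has multiplicity one, then it meets only one, and the fibre contains a second $(-1)$-curve.

Suppose first that the horizontal part of the boundary is an irreducible $2$-section. As the boundary is a tree, the $2$-section meets $f^{-1}(\infty)$ in a single component, which has multiplicity two. By the facts just recalled, this fibre has type $[[-2,-1,-2]]$, and the $2$-section is attached in the middle. By (R1), further contractions lead to a zigzag, necessarily of type $[[-2,j,-2]]$ with $j\ge0$. Its standard form is $[[0,0,-4]]$ or $[[0,0,-3,-2,\dots,-2,-3]]$. This contradicts Lemma \ref{lemrigid} and \eqref{eqtype}.

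So the horizontal part consists of one or two sections. By the same facts, $f^{-1}(\infty)$ is irreducible and all other vertical boundary curves have weight at most $-2$. After elementary transformations at $f^{-1}(\infty)$, no section has weight $-1$. By (R1) the boundary is then a zigzag. If there is one section, we give it weight $0$ and obtain (2).

If there are two sections, we give one of them weight $0$. The type is then $[[\Lambda,0,0,e,\Lambda']]$, where $\Lambda$ and $\Lambda'$ are strings of weights at most $-2$. Moving the zeros to the left, we find $f=v_s$ for a completion of type $[[0,0,\Lambda,e,\Lambda']]$ with $w_s=e$. Here $e\le-1$, because $C_s$ lies in a fibre of $x$ and is not a whole fibre. Using the other section instead reverses the string $\Lambda,e,\Lambda'$.

If $e=-1$, contract $C_s$ and then the $(-1)$-curves that arise in this string. The string is negative definite, so this removes a uniquely determined interval containing $C_s$. In either case we reach a standard completion, after elementary transformations at $C_0$ if needed. Let $C_k$ be the curve that becomes its middle curve $C$. Choose the orientation so that $s\le k$. If $s=k$, nothing was contracted and we have (1). If $s<k$, only curves to the left of $C_k$ were contracted and we have (3).
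\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexample}]
Let $\nu\ne0$ be a complete algebraic vector field on $X$. We show that $\nu(p)=0$. The theorem then follows from Theorems \ref{thmdp} and \ref{thmadp}.

Take $f$ as in (R3). Then $\nu(f)$ is an affine function of $f$. In case (1) of Lemma \ref{lemadapted}, $p$ is an isolated critical point of $f$, so the flow fixes it. We treat cases (2) and (3) together, with $C=C_k$. We normalize $f$ to vanish on $C$, so that $f=u_2$ or $f=u_{s+1}$ respectively.

\smallskip
\emph{Step 1: the fibration near $F$ and $K$.}
Write $(u,v)=(u_k,v_k)$. The branch $G$ is not contractible, so it lies at $v=0$ by Lemma \ref{lemcharts}(1). Hence $\pi_k$ contracts $F$ and the curves of $K$ to two points $q_F$ and $q_K$ of the axis $\{0\}\times\CC^*$.

We claim that near these points each $u_j$ and each $v_j$ with $j\le k$ is a power of $u$ times a unit. This is clear for $j=k$. It passes from $j+1$ to $j$ by \eqref{eqmutation}, written as
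\[
v_j=u_{j+1}+\beta_j,\qquad u_j=P_j(v_j)/v_{j+1},
\]
because $u_{j+1}$ vanishes on $C$. In particular $f=u^m\cdot\text{unit}$ near $q_F$ and $q_K$, where $m=\ord_Cf\geq1$. In case (2) we have $m\ge2$.

\smallskip
\emph{Step 2: $\nu$ is holomorphic along $C$ and $K$.}
The fibre $\{f=0\}\subset X$ contains $F$ and the feathers in $K$, so it is reducible. Hence the flow preserves it and each of its components. Thus $\nu(f)=\mu f$ with $\mu\in\CC$. Moreover, for each of these feathers $E$ and every rational function $g$,
\begin{equation}\label{eqtangent}
\ord_E\nu(g)\ge\ord_Eg .
\end{equation}

In case (2), the flow is affine on the general fibres, so $\nu(y)=a_1y+a_0$ with $a_0,a_1\in\CC[x,1/x]$. No non-zero function $(c_1y+c_0)/x$ with constant $c_0,c_1$ is regular on the feather at $t_1=7/3$, where $(x,y)$ has orders $(2,1)$. Hence $a_0,a_1\in\CC[x]$.

In case (3), the flow is linear in $u_s$ on the general fibres, so $\nu(u_s)=a(f)u_s$ with $a$ rational. By \eqref{eqtangent}, $a$ is regular at $0$.

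So $\nu$ is holomorphic near the line $\{f=0\}$ of the $(x,y)$-plane or of the $(u_s,v_s)$-plane respectively. Starting from this plane, blow up only the centres that are needed to create $F$ and the curves of $K$. These include the centres that create $C$. Each of them lies under one of the feathers $E$, so by \eqref{eqtangent} the field $\nu$ vanishes there. Inductively, $\nu$ lifts holomorphically through all these blowups. The lift is tangent to all components of $\{f=0\}$.

\smallskip
\emph{Step 3: $\mu=0$.}
Let $C=C_k,\dots,C_n$ be the end of the zigzag. The curve $C$ meets at least three other components of $\{f=0\}$: it meets $F$, $C_{k+1}$, and, being exceptional, a further component away from $q_F$ and $q_K$. The curve $C_{n-1}$ also meets three. These are $C_{n-2}$, $C_n$ and the feather given by Lemma \ref{lemcharts}(3) for the point $t_1=7/3$ of the reversed completion. Hence $\nu$ vanishes identically on $C$ and on $C_{n-1}$.

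Suppose that $\mu\neq0$, and rescale $\nu$ so that $\mu=1$. At $C_j\cap C_{j+1}$, let $e_j$ and $e_j'$ be the eigenvalues of $\nu$ along $C_j$ and $C_{j+1}$. With $m_j=\ord_{C_j}f>0$, the equation $\nu(f)=f$ gives
\[
m_{j+1}e_j+m_je_j'=1 .
\]
We have $e_k=0$. If $e_j\le0$, then $e_j'>0$. A vector field on $\PP^1$ has opposite eigenvalues at its two zeros, so $e_{j+1}=-e_j'<0$. By induction $\nu$ is non-zero on $C_{n-1}$, which is a contradiction.

\smallskip
\emph{Step 4: $\nu$ vanishes on $F$.}
Near $q_F$ and near $q_K$ we can now write $\nu=g\nu_0$ with $g$ holomorphic. Here $\nu_0$ is a field without zeros that is tangent to the level curves of the local coordinate $f^{1/m}$.

A curve of zeros of $g$ other than the axis would produce at least $m$ zeros of $\nu$ on a general fibre of $f$. This is impossible, because $\nu$ has no zero on such a fibre in case (3) and at most one in case (2), where $m\geq2$. Hence $g=u^j\cdot\text{unit}$ at both points, where $j$ is the order of $\nu$ along $C$.

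By Step 2, $\nu$ vanishes at $q_K$, so $j\ge1$. Suppose that $j=1$. Then $\nu$ has the form \eqref{eqlocal} with $\phi\ne0$ at $q_K$. Its lift has no zero on the first exceptional curve over $q_K$ outside $C$. But a further point of $K$ lies there, since only one point of $K$ lies on $C$. This contradicts Step 2.

Therefore $j\ge2$, and $\nu$ vanishes identically on $F$. By Lemma \ref{lemrigid}, $F$ contains $p$.
\end{proof}

\section{Geometric consequences}\label{secgeom}

By Theorem \ref{thmdp}, the Anders\'en--Lempert theorem holds on every smooth Gizatullin surface $X$. The standard consequences of the density property \cite{V2,FK} therefore apply.

\begin{cor}
Let $X$ be a smooth Gizatullin surface.
\begin{enumerate}
\item The group $\aut(X)$ acts $m$-transitively on $X$ for every $m$.
\item Finitely many complete holomorphic vector fields span all tangent spaces of $X$, so $X$ is elliptic in the sense of Gromov.
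\item Every point of $X$ has a neighbourhood biholomorphic to $\CC^2$.
\end{enumerate}
\end{cor}

By Theorem \ref{thmadp} and the transitivity result of \cite{KKL} mentioned in the introduction, Kovalenko's non-homogeneous surfaces from \cite{Ko} have the algebraic density property. Transitivity of $\autalg(X)$ is thus sufficient for this property, but not necessary.

On the surface of Section \ref{secexample}, by contrast, the point $p$ is fixed by the flows of all complete algebraic vector fields, although $\aut(X)$ is transitive. So the changes of the algebraic model in Section \ref{sectrans} cannot be replaced by such flows.

\end{document}
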